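\documentclass[10pt]{article}
\usepackage{amsthm,amsfonts,amsmath}

\title{A short proof of the Gumbel law\\
for the maximal particle energy\\ of the quantum ideal gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CP}{\mathcal{P}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\la}{\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{definition*}{Definition}

\begin{document}
\maketitle

\begin{abstract}
Vershik and Yakubovich proved that the rescaled maximal energy of a particle
in the grand canonical ensemble of the $d$-dimensional ideal Bose gas
converges to the Gumbel distribution. Their proof rests on estimates for the
number of lattice points in a ball and on summation by parts. We prove the
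same theorem, for all $d\ge1$ and with the same explicit centering, without
either of these tools. The triangle inequality places the relevant sum over
momenta between two Gaussian integrals, and these have a common limit.

The calculation also covers partitions with power weights, the Fermi gas,
and the joint distribution of several largest energies.
\end{abstract}

\section{Introduction}
In suitable units, the energies of the particles of a quantum ideal gas are
the summands of a random integer partition. Vershik \cite{V96,V97} used this
correspondence to describe how the total energy is shared among the
particles. Vershik and Yakubovich \cite{VY} then studied the most energetic
particle. Their main theorem says that its energy has Gumbel fluctuations in
every dimension. The purpose of this note is to give a short elementary
proof of that result, which is Theorem~\ref{thm-gas} below.

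The Gumbel law $e^{-e^{-t}}$ entered the theory of partitions with the
theorem of Erd\H{o}s and Lehner \cite{EL} on the largest summand of a uniform
partition of~$n$. Fristedt \cite{Fr} treated the next largest summands as
well, by passing to a measure with independent occupation numbers. After
\cite{VY}, Comtet, Majumdar, Ouvry and Sabhapandit \cite{CMOS} obtained the
Gumbel law by a saddle point approximation with a continuous density of
states. Mutafchiev \cite{Mu} proved it for weighted partitions of a fixed
large integer under the conditions of Meinardus, using Hayman's method,
Mellin transforms and Perron's formula. Like the theorems of \cite{VY}, the
results here concern the grand canonical ensemble, which we now recall.

Write $\CP$ for the set of partitions of all nonnegative integers. For
$\la\in\CP$ let $r_k(\la)$ be the multiplicity of the summand $k$, and let
$m(\la)$ be the largest summand (zero for the empty partition).

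\begin{definition*}
Let $\bb=\{b_k\}_{k\ge1}$ be nonnegative weights of at most polynomial
growth, and let $0<x<1$. The \textit{generalized Bose--Einstein statistics}
$\mu_{\bb,x}$ is the probability measure on $\CP$ under which the $r_k$ are
independent and
\begin{equation}\label{def}
\BE\,z^{r_k}=\Bigl(\frac{1-x^k}{1-zx^k}\Bigr)^{b_k},\qquad 0\le z\le1.
\end{equation}
\end{definition*}

In the language of \cite{V96,VY} this is the multiplicative statistics given
by the product $\prod_k(1-x^k)^{-b_k}$. For the Bose gas, a particle has a
momentum $v\in\BZ^d$ and energy $|v|^2$, so that the weights are
\[
b_k=j_d(k)=\#\{v\in\BZ^d:|v|^2=k\}.
\]

As in \cite{VY}, independence reduces the problem to a tail of the series
$\sum_k j_d(k)x^k$. The obstacle is the irregularity of $j_d(k)$. In
\cite{VY} it is overcome by passing to the partial sums of $j_d$, quoting
remainder bounds for them from number theory, summing by parts, and
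estimating two error terms.

We do not group the momenta by their energy. The tail is then the sum of
$x^{|v|^2}$ over the lattice points outside a ball, and no irregular
coefficients appear. Each point is spread over the unit cube around it. This
changes $|v|$ by a bounded amount, which is negligible because the largest
momentum fluctuates on a scale tending to infinity.

The unit cubes are Gauss's device from the circle problem
\cite[\S18.7]{HW}, and their use for comparing sums with integrals is
standard. Gauss's bound for the number of lattice points could also replace
the sharper bounds quoted in \cite{VY}, but the summation by parts and both
error terms would remain. The simplification offered here is to apply the
cubes to the tail itself, which removes these steps together with the
lattice point count.

Section~\ref{sec-max} contains the reduction to a tail sum and the evaluation
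of one integral. The case of power weights follows at once.
Section~\ref{sec-gas} proves the main theorem, using only calculus and
formulas \eqref{scale}--\eqref{integral}. Section~\ref{sec-order} deduces the
joint law of several largest summands.

\section{The largest summand}\label{sec-max}
Fix $c>0$, $\beta>-1$ and $t\in\BR$. All limits are taken as $x\uparrow1$,
and $x$ is assumed to be close enough to $1$. Put $s=-\log x$,
$L=|\log(1-x)|$ and
\begin{equation}\label{center}
A(x)=(\beta+1)L+\beta\log\bigl((\beta+1)L\bigr)+\log c,\qquad
M=M_t=\frac{A(x)+t}{1-x}.
\end{equation}
The event $m(\la)(1-x)-A(x)\le t$ is the event $m(\la)\le M$. Since
$s/(1-x)=1+O(1-x)$, we have
\begin{equation}\label{scale}
sM=A(x)+t+o(1)\sim(\beta+1)L,
\end{equation}
and in particular $x^M\to0$.

By independence, $\mu_{\bb,x}\{m\le M\}=\prod_{k>M}(1-x^k)^{b_k}$. The
inequalities $p\le-\log(1-p)\le p/(1-p)$ for $0\le p<1$ give
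\begin{equation}\label{reduce}
S_t\le-\log\mu_{\bb,x}\{m\le M\}\le\frac{S_t}{1-x^M},
\qquad\text{where }S_t=\sum_{k>M}b_kx^k.
\end{equation}
So \textit{to prove the Gumbel law it is enough to show that
$S_t\to e^{-t}$}.

We shall compare $S_t$ with the following integral. For any $N=N(x)$,
\begin{equation}\label{integral}
s(N-M)\to0\quad\text{implies}\quad\int_N^\infty cw^\beta x^w\,dw\to e^{-t}.
\end{equation}
Indeed, the substitution $w=N+u/s$ turns the integral into
\[
\frac{cN^\beta}{s}\cdot e^{-sN}\cdot
\int_0^\infty\Bigl(1+\frac{u}{sN}\Bigr)^\beta e^{-u}\,du .
\]
Relation \eqref{scale} holds with $N$ in place of $M$. Hence the first factor
is asymptotic to $c((\beta+1)L)^\beta(1-x)^{-\beta-1}=e^{A(x)}$, and the
second to $e^{-A(x)-t}$. The third tends to $1$ by dominated convergence,
with the majorant $(1+u)^{|\beta|}e^{-u}$.

\begin{theorem}[{\cite[Theorem~1]{VY}}]\label{thm-power}
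Let $b_k=ck^\beta$ with $c>0$ and $\beta>-1$, and let $A(x)$ be given
by~\eqref{center}. For every $t\in\BR$,
\[
\lim_{x\uparrow1}\mu_{\bb,x}\{\la:m(\la)(1-x)-A(x)\le t\}=e^{-e^{-t}}.
\]
\end{theorem}

\begin{proof}
We have $k^\beta x^k\sim w^\beta x^w$ uniformly in $k>M$ and $w\in[k,k+1]$.
Thus $S_t$ is asymptotic to the integral in \eqref{integral} with
$N=\lfloor M\rfloor+1$.
\end{proof}

\section{The ideal Bose gas}\label{sec-gas}
We come to the main theorem.

\begin{theorem}[{\cite[Theorem~2]{VY}}]\label{thm-gas}
Let $d\ge1$ and $b_k=j_d(k)$. For every $t\in\BR$,
\[
\lim_{x\uparrow1}\mu_{\bb,x}\{\la:m(\la)(1-x)-A(x)\le t\}=e^{-e^{-t}},
\]
where
\[
A(x)=\tfrac d2\bigl|\log(1-x)\bigr|+\tfrac{d-2}2\log\bigl|\log(1-x)\bigr|
+\tfrac d2\log\tfrac d2+\log\tfrac{\pi^{d/2}}{\Gamma(d/2+1)}.
\]
\end{theorem}

\begin{proof}
This $A(x)$ is \eqref{center} with $\beta=d/2-1$ and
$c=\pi^{d/2}/\Gamma(d/2)$. Note that $2c$ is the area of the unit sphere in
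$\BR^d$ (equal to $2$ for $d=1$). Put $R=\sqrt M$. By \eqref{reduce} we must
show that
\[
S_t=\sum_{v\in\BZ^d,\ |v|>R}x^{|v|^2}\to e^{-t}.
\]

Let $h=\sqrt d/2$. If $y$ lies in the unit cube centered at $v$, then
$|y|-h\le|v|\le|y|+h$. As soon as $R>2h$, it follows that
\[
\one_{\{|y|>R+h\}}\,x^{(|y|+h)^2}\le\one_{\{|v|>R\}}\,x^{|v|^2}
\le\one_{\{|y|>R-h\}}\,x^{(|y|-h)^2}.
\]
Integrating over the cube and summing over $v\in\BZ^d$, we get
\begin{equation}\label{sandwich}
I(h)\le S_t\le I(-h),\qquad\text{where }
I(a)=\int_{|y|>R+a}x^{(|y|+a)^2}\,dy .
\end{equation}

Fix $a=\pm h$. Pass to polar coordinates with $r=|y|+a$, and then put
$w=r^2$. Since $R\to\infty$, we have $r-a\sim r$ uniformly in the range of
integration, so
\[
I(a)=2c\int_{R+2a}^\infty(r-a)^{d-1}x^{r^2}\,dr
\sim\int_{(R+2a)^2}^\infty cw^\beta x^w\,dw .
\]
The lower limit $N=(R+2a)^2$ satisfies $s(N-M)=4as(R+a)\to0$, because
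$(sR)^2=s\cdot sM=O(sL)\to0$ by \eqref{scale}. Therefore, by
\eqref{integral}, both bounds in \eqref{sandwich} tend to $e^{-t}$.
\end{proof}

\begin{remark*}
It is observed in \cite{VY} that the Fermi gas obeys the same limit law.
For this gas the probability of $m\le M$ is $\prod_{k>M}(1+x^k)^{-j_d(k)}$.
Since $p/(1+p)\le\log(1+p)\le p$, minus its logarithm lies between
$S_t/(1+x^M)$ and $S_t$. So the proof above covers this case too.
\end{remark*}

\begin{remark*}
The proof does not need the energies to be integers. Let $\|\cdot\|$ be any
norm on $\BR^d$, and let the states $v\in\BZ^d\setminus\{0\}$ be occupied
independently with probabilities $x^{\|v\|^2}$. Take $h$ to be the maximum of
the norm on $[-\frac12,\frac12]^d$, and $c=dV/2$, where $V$ is the volume of
the unit ball of the norm. Then
$\int_{\BR^d} g(\|y\|)\,dy=2c\int_0^\infty g(r)r^{d-1}\,dr$ for $g\ge0$, and
the argument is unchanged. The largest occupied level $\|v\|^2$ thus obeys
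the Gumbel law, with the centering \eqref{center} for this $c$ and
$\beta=d/2-1$. This includes the gas on any flat torus.
\end{remark*}

\section{Upper order statistics}\label{sec-order}
The limit $S_t\to e^{-t}$ also determines the joint behavior of the largest
summands $m_1(\la)\ge m_2(\la)\ge\dots$, listed with multiplicity and
continued by zeros. For power weights the next statement is Theorem~4 of
\cite{VY}, where the extension to the gas is also indicated.

\begin{theorem}\label{thm-order}
In the setting of Theorem~\ref{thm-power} or Theorem~\ref{thm-gas}, put
$\xi_i=m_i(\la)(1-x)-A(x)$. For each $q\ge1$ the vector $(\xi_1,\dots,\xi_q)$
converges in distribution as $x\uparrow1$. The limit has the density
$\exp(-e^{-t_q}-t_1-\dots-t_q)$ on the set $t_1>\dots>t_q$.
\end{theorem}

\begin{proof}
Let $K_t=\sum_{k>M_t}r_k$, and set $M_\infty=\infty$, $K_\infty=S_\infty=0$.
The increments of $K$ over disjoint intervals are independent. For
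$t<t'\le\infty$ and $0<z<1$, formula \eqref{def} and the limit $x^{M_t}\to0$
give
\begin{align*}
-\log\BE\,z^{K_t-K_{t'}}
&=\sum_{M_t<k\le M_{t'}}b_k\log\Bigl(1+\frac{(1-z)x^k}{1-x^k}\Bigr)\\
&=(1+o(1))(1-z)(S_t-S_{t'})\to(1-z)(e^{-t}-e^{-t'}).
\end{align*}
Hence the finite-dimensional distributions of $K_t$ converge to those of
$\#\{i:\tau_i<e^{-t}\}$, where $\tau_1<\tau_2<\dots$ are the points of a
Poisson process of unit rate on $(0,\infty)$. The event $\xi_i\le t_i$ is the
event $K_{t_i}<i$, so $(\xi_1,\dots,\xi_q)$ converges in distribution to
$(-\log\tau_1,\dots,-\log\tau_q)$. The vector $(\tau_1,\dots,\tau_q)$ has the
density $e^{-u_q}$ on $0<u_1<\dots<u_q$, and the substitution $u_i=e^{-t_i}$
gives the stated formula.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CMOS}
A.~Comtet, S.~N.~Majumdar, S.~Ouvry, S.~Sabhapandit,
Integer partitions and exclusion statistics: limit shapes and the largest
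part of Young diagrams,
\textit{J. Stat. Mech.} (2007), P10001; arXiv:0707.2312.

\bibitem{EL}
P.~Erd\H{o}s, J.~Lehner,
The distribution of the number of summands in the partitions of a positive
integer, \textit{Duke Math. J.} \textbf{8} (1941), 335--345.

\bibitem{Fr}
B.~Fristedt,
The structure of random partitions of large integers,
\textit{Trans. Amer. Math. Soc.} \textbf{337} (1993), 703--735.

\bibitem{HW}
G.~H.~Hardy, E.~M.~Wright,
\textit{An Introduction to the Theory of Numbers}, 5th ed.,
Oxford University Press, 1979.

\bibitem{Mu}
L.~Mutafchiev,
The size of the largest part of random weighted partitions of large integers,
\textit{Combin. Probab. Comput.} \textbf{22} (2013); arXiv:1107.4754.

\bibitem{V96}
A.~M.~Vershik,
Statistical mechanics of combinatorial partitions, and their limit shapes,
\textit{Funct. Anal. Appl.} \textbf{30} (1996), 90--105.

\bibitem{V97}
A.~M.~Vershik,
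Limit distribution of the energy of a quantum ideal gas from the viewpoint of
the theory of partitions of natural numbers,
\textit{Russian Math. Surveys} \textbf{52} (1997), 379--386.

\bibitem{VY}
A.~Vershik, Yu.~Yakubovich,
Fluctuations of the maximal particle energy of the quantum ideal gas and
random partitions,
\textit{Comm. Math. Phys.} \textbf{261} (2006), 759--769.
Theorem numbers refer to arXiv:math-ph/0501043.

\end{thebibliography}

\end{document}
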